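\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sT}{\mathsf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wdt}{wd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Tensor products over Quot schemes]{Cohomology of tensor products of tautological bundles over Quot schemes of curves}
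\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the higher direct images of all external powers of the universal quotient over the punctual Quot schemes of a curve of any genus. They govern the cohomology of arbitrary tensor products of tautological bundles, for every length and any number of factors. The formula of Oprea and Sinha for exterior powers, and its refinement by Marian and Negu\c{t}, form the sign component of the result. We also give a closed formula for the (virtual) Euler characteristics, with no restriction on the tautological classes, the number of duals, the genus, or the rank of the quotients.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the cohomology of tensor products of tautological bundles and their duals over Quot schemes of curves. We work over $\mathbb C$.

\subsection{Punctual Quot schemes}
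Fix a smooth connected projective curve $C$ of genus $g$ and a vector bundle $E$ of rank $N\geq 1$. The length $d$ quotients of $E$ form a smooth projective variety $\quot_d(E)$, with universal quotient $\cQ$. Each vector bundle $V$ on $C$ gives a tautological bundle $V^{[d]}$, with fibers $H^0(V\otimes Q)$. For line bundles $L,M_1,\dots,M_n$ with $n\leq N-1$, Oprea and Sinha \cite[Theorems 1 and 2]{OS} proved
\begin{multline}\label{os}
\sum_{d}q^d\chi\Big(\quot_d(E),\wedge_yL^{[d]}\otimes\bigotimes_{b}(\wedge_{x_b}M_b^{[d]})^\vee\Big)\\
=(1-q)^{g-1}(1+qy)^{\chi(E\otimes L)}\prod_b(1-qx_by)^{-\chi(M_b^\vee\otimes L)},
\end{multline}
where $\wedge_y=\sum_k y^k\wedge^k$. Marian and Negu\c{t} \cite[Theorem 3]{MN} lifted \eqref{os} to the individual cohomology groups. In both results, the undualized factor is a single exterior power attached to a line bundle. We replace it by an arbitrary tensor product, and study
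$$\sT_d=V_1^{[d]}\otimes\cdots\otimes V_k^{[d]}\otimes\sD^\vee,\qquad \sD=\bigotimes_{b=1}^n\mathsf S^{\mu^b}W_b^{[d]}.$$
Here $V_i,W_b$ are any vector bundles on $C$, and $\mathsf S^{\mu^b}$ is the Schur functor of a partition $\mu^b$ of size $\ell_b$. No relation between $k$ and $d$ is assumed. Put $\ell=\sum\ell_b$, and define the \emph{width}
$$\wdt(\sD)=\sum_b\big(\mu^b_1+\cdots+\mu^b_{\rk W_b}\big).$$
The dualized factors in \eqref{os} have width at most $N-1$.

The answer involves the following sheaves on $C^k$. If $\sD=\cO$, let $\cG=E^{\boxtimes k}$ with its natural $S_k$-action. In general, let
$$\cG=\mathrm{Ind}_{S_{\ell_1}\times\cdots\times S_{\ell_n}\times S_{k-\ell}}^{S_k}\Big(\boxtimes_b\big((W_b^\vee)^{\boxtimes\ell_b}\otimes[\mu^b]\big)\boxtimes E^{\boxtimes(k-\ell)}\Big),$$
where $[\mu]$ is the Specht module, and let $\cG=0$ if $\ell>k$. A set partition $\tau$ of $[k]=\{1,\dots,k\}$ determines a partial diagonal $\Delta_\tau\subset C^k$, fixed pointwise by a Young subgroup $S_\tau$. Taking coinvariants, we define
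$$\cG_j=\mathrm{Image}\Big(\cG\longrightarrow\bigoplus_{\tau\text{ with at most }j\text{ blocks}}(\cG|_{\Delta_\tau})_{S_\tau}\Big).$$
Thus $\cG_j=\cG$ for $j\geq k$, and $\cG_j=0$ for $j<0$. When $\sD=\cO$, the summand for $\tau$ is $\boxtimes_{\beta\in\tau}\Sym^{|\beta|}E$. If also $E=\cO_C$, then $\cG_j$ is the structure sheaf of the locus of tuples with at most $j$ distinct entries.

Let $\pi:\quot_d(E)\times C^k\to C^k$ be the projection, and let $\cQ^{\boxtimes k}$ be the tensor product of the $k$ pullbacks of $\cQ$.

\begin{theorem}\label{t1}
Assume $\wdt(\sD)\leq N-1$. For all $d,k,p\geq0$, there is an $S_k$-equivariant isomorphism
$$R^p\pi_*\big(\cQ^{\boxtimes k}\otimes\sD^\vee\big)\cong\wedge^pH^1(\cO_C)\otimes\cG_{d-p}.$$
For $p\leq N-2$, this holds with no assumption on $\sD$.
\end{theorem}

Both bounds are optimal, see Example \ref{sharp}. Write $\bV=V_1\boxtimes\cdots\boxtimes V_k$. The bundle $\sT_d$ is the pushforward of $\cQ^{\boxtimes k}\otimes\sD^\vee\otimes\bV$ to $\quot_d(E)$. For $\wdt(\sD)\leq N-1$, the Leray spectral sequence therefore reads
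\begin{equation}\label{ss}
E_2^{i,p}=\wedge^pH^1(\cO_C)\otimes H^i(C^k,\cG_{d-p}\otimes\bV)\Longrightarrow H^{i+p}(\quot_d(E),\sT_d).
\end{equation}

\begin{corollary}\label{c2}
Assume $\wdt(\sD)\leq N-1$.
\begin{itemize}
\item[(i)] We have $H^0(\sT_d)=H^0(\cG_d\otimes\bV)$. If $g=0$, then $H^\bullet(\sT_d)=H^\bullet(\cG_d\otimes\bV)$.
\item[(ii)] After twisting the $V_i$ by a sufficiently ample line bundle, we have, simultaneously for all $d$ and $p$,
$$H^p(\sT_d)=\wedge^pH^1(\cO_C)\otimes H^0(\cG_{d-p}\otimes\bV).$$
\item[(iii)] In degrees at most $d-k$, and in all degrees if $d\geq k+g$,
$$H^\bullet(\sT_d)=\wedge^\bullet H^1(\cO_C)\otimes H^\bullet(\cG\otimes\bV).$$
\item[(iv)] For a line bundle $L$, with primes denoting conjugate partitions and Schur functors taken in the graded sense,
$$\mathrm{Ext}^\bullet(\sD,\wedge^kL^{[d]})=\bigotimes_b\mathsf S^{(\mu^b)'}H^\bullet(W_b^\vee\otimes L)\otimes\wedge^{k-\ell}H^\bullet(E\otimes L)\otimes\Sym^{d-k}H^\bullet(\cO_C).$$
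\item[(v)] We have
$$\sum_dq^d\chi(\sT_d)=(1-q)^{g-1}\sum_{j=0}^kq^j\big(\chi(\cG_j\otimes\bV)-\chi(\cG_{j-1}\otimes\bV)\big).$$
\end{itemize}
\end{corollary}

Part (iv) contains \eqref{os} and the theorem of \cite{MN}. By equivariance, the other parts apply to products of Schur functors of the $V_i^{[d]}$ as well. It is tempting to expect that \eqref{ss} always degenerates, which would give a direct sum formula in every case. This is false, as we show in Example \ref{nondeg}.

\subsection{Symmetric powers}
The proof of Theorem \ref{t1} also reveals a reciprocity between different Quot schemes.

\begin{theorem}\label{t3}
For nonzero vector bundles $E,V$ on $C$ and all $d,k\geq0$,
$$H^\bullet\big(\quot_d(E),\Sym^kV^{[d]}\big)\cong H^\bullet\big(\quot_d(V),\Sym^kE^{[d]}\big).$$
\end{theorem}

\subsection{Euler characteristics in any rank}
For Euler characteristics, every hypothesis in \eqref{os} can be dropped. Let $\quot_d(E,r)$ parametrize the quotients of rank $r$ and degree $d$, where $0\leq r<N$, and put $s=N-r$. This scheme carries a perfect obstruction theory \cite{MO}, and $\chi^{\mathrm{vir}}=\chi$ when $r=0$. For finitely many classes $V_a,W_b\in K(C)$, define $V_a^{[d]},W_b^{[d]}$ by derived pushforward, and set
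$$\sT=\bigotimes_a\wedge_{y_a}V_a^{[d]}\otimes\bigotimes_b(\wedge_{x_b}W_b^{[d]})^\vee.$$
The ranks and degrees are recorded by
\begin{align*}
f(z)&=\prod_a(1+y_a/z)^{\rk V_a}\prod_b(1+x_bz)^{\rk W_b},\\
h(z)&=\prod_a(1+y_a/z)^{\deg V_a}\prod_b(1+x_bz)^{\deg W_b}.
\end{align*}
Let $z_1,\dots,z_N$ be the roots of
$$P(z)=(z-1)^N-uz^rf(z)$$
which tend to $1$ as $u\to0$. They are power series in $u^{1/N}$. For $I\subset[N]$ of size $s$, let
$$q_I=\frac{(-1)^{s-1}u}{\prod_{i\in I}z_i},\qquad
\mathsf A_I=\frac{\prod_{i\in I}z_i^{-r}f(z_i)P'(z_i)}{f(1)^N\prod_{i,j\in I,\,i\neq j}(z_i-z_j)},$$
$$\mathsf B_I=\frac{-uf(1)}{\prod_{i\in I}(1-z_i)},\qquad
\mathsf C_I=\frac{h(1)^N}{\prod_{i\in I}h(z_i)}.$$

\begin{theorem}\label{t4}
In every genus and rank,
$$\chi^{\mathrm{vir}}(\quot_d(E,r),\sT)=\left[u^0\right]\sum_{|I|=s}q_I^{-d}\Big(\frac{d\log q_I}{d\log u}\Big)^g\,\mathsf A_I^{g-1}\,\mathsf B_I^{\deg E}\,\mathsf C_I.$$
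For $r=0$ only $I=[N]$ occurs, and under the change of variables $q=q_I(u)$,
$$\sum_{d=0}^\infty q^d\chi(\quot_d(E),\sT)=\Big(\frac{d\log q}{d\log u}\,\mathsf A_I\Big)^{g-1}\,\mathsf B_I^{\deg E}\,\mathsf C_I.$$
\end{theorem}

This answers Questions 23 and 24 of \cite{OS}, and, with Corollary \ref{c2}(v), Question 21. In the setting of Corollary \ref{c2}(ii), it gives the dimension of each cohomology group, since there
$$\sum_{d,p}q^dt^p\,h^p(\sT_d)=\Big(\frac{1+qt}{1-q}\Big)^g\sum_dq^d\chi(\sT_d).$$

\subsection{Previous work}
The cohomological form of \eqref{os} was proposed in \cite{OS,K}, and special cases were obtained in \cite{MOS,K} before the proof in \cite{MN}. It is noted in \cite{MN} that their method handles other Schur functors only recursively. Gautam, Lin and Sinha \cite{GLS} treat general Schur functors over $\mathbb P^1$, for quotients of any rank, in a stable range. For punctual quotients their range is $k\leq d$, which is the genus $0$ case of Corollary \ref{c2}(iii). Outside the stable range, the closest result is due to Ein, Niu and Park \cite[Theorem 4.2]{ENP}. For $E=\cO_C$ and $\deg L\geq2g+2d-1$, they express the cohomology of $\Sym^kL^{[d]}$ through secant varieties, in the shape of Corollary \ref{c2}(ii).

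Several of our tools are borrowed. The use of $\cQ^{\boxtimes k}$ follows the work of Haiman and Scala on surfaces \cite{H,Sc}. Lemma \ref{quant} is Teleman's quantization argument \cite{Te}, applied to local models like those of \cite{To}. Lemma \ref{kernel} is a second fundamental theorem for affine Schur--Weyl duality, and we claim no novelty for it. It contains the Kleitman--Lov\'asz description of the ideal of a union of diagonals \cite{L}, and our proof adapts the coloring method of \cite{SS}.

Theorem \ref{t4} extends the localization calculations of \cite{MO,OS}, and the Jacobian in its proof parallels that of \cite{TW}. For trivial $E$, Sinha and Zhang \cite{SZ} found formulas of this kind for classes built from the universal subsheaf at a point in all genera, and with determinant twists in genus $0$. Twisted Euler characteristics are studied in \cite{AJLOP,Bo}, and numerical symmetries resembling Theorem \ref{t3} appear in \cite{OP,AJLOP,Bo}.

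\section{Rank zero quotients and tensor products}
We prove Theorem \ref{t1} in three steps:
\begin{itemize}
\item[(i)] we drop the surjectivity of $E\to Q$, which turns the problem into one about covariants of matrices;
\item[(ii)] we describe the covariants by generators, and filter them using antisymmetrizers;
\item[(iii)] we show that the $j$th graded piece depends on $d$ only through the symmetric product $C^{(d-j)}$.
\end{itemize}

\subsection{Local models}\label{local}
Let $\mathfrak T_d$ be the stack of length $d$ sheaves on $C$, with universal sheaf $\mathcal F$. Tautological bundles are defined on $\mathfrak T_d$ as before. The total space $\mathfrak P_d$ of $(E^\vee)^{[d]}$ parametrizes arbitrary maps $E\to F$, and contains $\quot_d(E)$ as an open substack. We write $\nu$ for the support map from any of these to $C^{(d)}$. Pushing forward from $\mathfrak P_d\times C^k$, define
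$$\cB_d=(\nu\times1)_*\big(\mathcal F^{\boxtimes k}\otimes\sD^\vee\big)\quad\text{on }C^{(d)}\times C^k.$$
Because of the scalar automorphisms of $F$, only functions of degree $k-\ell$ along the fibers of $\mathfrak P_d\to\mathfrak T_d$ contribute to $\cB_d$. By Frobenius reciprocity, the bundle $\sD\otimes\Sym^{k-\ell}(E^\vee)^{[d]}$ on $\mathfrak T_d$ is the bundle of equivariant maps $\Hom(\cG,F^{\boxtimes k})^{S_k}$. Evaluating these maps gives an $S_k$-equivariant morphism
\begin{equation}\label{ev}
\cO_{C^{(d)}}\boxtimes\cG\to\cB_d.
\end{equation}

Let $U=\mathrm{Spec}\,A$ range over the affine open subsets of $C$ on which $E$ and the $W_b$ are trivial. The sets $U^{(d)}\times U^k$ cover $C^{(d)}\times C^k$. Let $\Rep_d$ be the affine scheme of $A$-module structures on $F=\mathbb C^d$. It is well known that $\Rep_d$ is smooth, and that the modules $\bigoplus_c\cO_{t_c}$ with distinct $t_1,\dots,t_d\in U$ are dense. We call these modules \emph{generic}. Over $U^{(d)}$ we have
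$$\mathfrak T_d=[\Rep_d/GL_d],\qquad\mathfrak P_d=[X/GL_d],\qquad X=\Rep_d\times\Hom(\mathbb C^N,F).$$

Set
$$\Lambda_d=(A^{\otimes d})^{S_d},\qquad\sH=A^{\otimes k}\rtimes S_k,\qquad B_d=\big(\cO(\Rep_d)\otimes\End(F^{\otimes k})\big)^{GL_d}.$$
Then $B_d$ is a $\Lambda_d$-algebra via $\nu$, and the action of $\sH$ on $F^{\otimes k}$ defines a homomorphism $\rho_d:\sH\to B_d$. The module $G=\Gamma(U^k,\cG)$ is finitely generated and projective over $A^{\otimes k}$, hence over $\sH$ by averaging. We obtain
\begin{equation}\label{sections}
\Gamma(U^{(d)}\times U^k,\cB_d)=\Gamma\big(\Rep_d,F^{\otimes k}\otimes\Hom_{\sH}(G,F^{\otimes k})^\vee\big)^{GL_d}=B_d\otimes_{\sH}G.
\end{equation}
The last equality is clear for the module $\sH$, and passes to summands of free modules. Under \eqref{sections}, the map \eqref{ev} sends $\phi\otimes\gamma\in\Lambda_d\otimes G$ to $(\phi\cdot1)\otimes\gamma$.

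\subsection{Dropping surjectivity}
\begin{lemma}\label{quant}
The cone of the restriction map
$$\cB_d\to R(\nu\times1)_*(\cQ^{\boxtimes k}\otimes\sD^\vee)$$
lies in degrees $\geq N-1$. It vanishes if $\wdt(\sD)\leq N-1$.
\end{lemma}

\begin{proof}
Let $X_m\subset X$ be the locus where $A^N\to F$ has cokernel of length $m$. It is closed in the open set $X_{\leq m}$. Over $U^{(d)}\times U^k$, the map in question is
$$R\Gamma(X,\cO\otimes T)^{GL_d}\to R\Gamma(X_0,\cO\otimes T)^{GL_d},\qquad T=F^{\otimes k}\otimes\bigotimes_b\mathsf S^{\mu^b}(F^{\oplus\rk W_b})^\vee.$$
It suffices to show that for $m\geq1$ the groups $H^i_{X_m}(X_{\leq m},\cO\otimes T)^{GL_d}$ vanish for $i<N$, and for all $i$ if $\wdt(\sD)\leq N-1$.

Write $F=F'\oplus F''$ with $\dim F''=m$. Let $\lambda$ be the one-parameter subgroup with weight $0$ on $F'$ and weight $1$ on $F''$. Let $\mathsf P$ be the stabilizer of $F'$; the nilradical $\mathfrak u=\Hom(F'',F')$ of its Lie algebra has weight $-1$. The closed subscheme $X^+\subset X$ where $F'$ is a submodule containing the image of $\mathbb C^N$ is the attracting locus of $\lambda^{-1}$. Hence it is smooth \cite{BB}, its functions have weights $\geq0$, and it retracts onto $X^\lambda$ by an affine map. The open subset $Y=X^+\cap X_{\leq m}$, where $A^N\to F'$ is onto, is the preimage of $Y^\lambda$. The map $GL_d\times_{\mathsf P}Y\to X_{\leq m}$ is proper. It is a monomorphism, because in any family the subspace is recovered as the image of $A^N$. It is therefore a closed embedding, and its image $X_m$ is smooth.

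Let $\mathcal N$ be the normal bundle of $X_m$. At a point of $Y^\lambda$, the space $TY$ is the part of $TX$ of weight $\leq0$. The rest of $TX$ has weight $1$, and equals
$$\Hom(\mathbb C^N,F'')\oplus\mathrm{Der}(A,\Hom(F',F'')).$$
The second summand has dimension $m(d-m)$, since $\Hom_A(F',F'')$ and $\mathrm{Ext}^1_A(F',F'')$ have equal dimension. The weight $1$ part of $\mathfrak{gl}_d$ also has dimension $m(d-m)$. So $\mathcal N$ has rank at least $Nm$, and has weight $1$ along $Y^\lambda$. The bound on the rank gives the vanishing for $i<N$.

The only nonzero local cohomology sheaf has an exhaustive equivariant filtration with quotients
$$\mathcal V_a=\Sym^a\mathcal N\otimes\det\mathcal N\otimes T,\qquad a\geq0.$$
The largest weight of $\lambda$ on $\mathsf S^\mu(F^{\oplus w})$ is at most $\mu_1+\dots+\mu_{mw}\leq m(\mu_1+\dots+\mu_w)$. If $\wdt(\sD)\leq N-1$, all weights of $\mathcal V_a$ along $Y^\lambda$ are thus at least $Nm-(N-1)m>0$. By the graded Nakayama lemma, the sections of $\mathcal V_a$ over the preimage of an affine open subset of $Y^\lambda$ have positive weights. The same is then true of $H^\bullet(Y,\mathcal V_a)$. Finally, $H^\bullet(X_m,\mathcal V_a)^{GL_d}$ is the abutment of a spectral sequence with terms $H^\bullet(\mathsf P,H^\bullet(Y,\mathcal V_a))$. These are subquotients of the $\lambda$-invariant part of $\wedge^\bullet\mathfrak u^\vee\otimes H^\bullet(Y,\mathcal V_a)$, which is zero.
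\end{proof}

\subsection{Generators and relations}
\begin{lemma}\label{fft}
We have $B_d=\Lambda_d\cdot\rho_d(\sH)$.
\end{lemma}

\begin{proof}
Generators of $A$ give a closed embedding $\Rep_d\subset\End(F)^{m}$. By reductivity, each element of $B_d$ extends to an equivariant polynomial map $\End(F)^m\to\End(F)^{\otimes k}$. Via the trace pairing, this is an invariant of $m+k$ matrices which is linear in each of the last $k$. Invariants of matrices are polynomials in traces of monomials \cite{P}. So our map is a combination of maps $w\circ(M_1\otimes\dots\otimes M_k)$, with $w\in S_k$ and $M_i$ monomials, whose coefficients are products of traces. On $\Rep_d$, the trace of $a\in A$ is $\sum_ca(t_c)\in\Lambda_d$.
\end{proof}

For $0\leq j\leq k$, let $\varepsilon_j\in\mathbb C[S_j]\subset\sH$ be the antisymmetrizing idempotent, and let $\sI^j=\sH\varepsilon_j\sH$. Put $\sI^j=0$ for $j>k$. These ideals decrease with $j$.

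A generic module has a basis $v_c\in\cO_{t_c}$. Then $F^{\otimes k}$ has the basis $v_\kappa=v_{\kappa(1)}\otimes\dots\otimes v_{\kappa(k)}$ indexed by colorings $\kappa:[k]\to[d]$, and $wv_\kappa=v_{\kappa w^{-1}}$. Thus an element $\sum_ww\,a_w$, with $a_w\in A^{\otimes k}$, lies in $\ker\rho_d$ exactly when
\begin{equation}\label{color}
\sum_{w:\ \kappa'w=\kappa}a_w(t_{\kappa(1)},\dots,t_{\kappa(k)})=0\quad\text{for all }\kappa,\kappa':[k]\to[d]\text{ and all }t\in U^d.
\end{equation}

\begin{lemma}\label{kernel}
We have $\ker\rho_d=\sI^{d+1}$ and $\Gamma(U^k,\cG_d)=G/\sI^{d+1}G$.
\end{lemma}

\begin{proof}
We may assume $k\geq1$. Since $\wedge^{d+1}F=0$, we have $\sI^{d+1}\subset\ker\rho_d$. By \eqref{color}, $\ker\rho_d$ is the kernel of the map
\begin{equation}\label{ind}
\sH\to\bigoplus_{\tau\text{ with at most }d\text{ blocks}}\sH\otimes_{A^{\otimes k}\rtimes S_\tau}\cO(\Delta_\tau\cap U^k)
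\end{equation}
of finite modules over the central subring $\Lambda_k$. Equality with $\sI^{d+1}$ can be tested after completing at each point of $U^{(k)}$. The completed statement involves only the formal neighborhood of finitely many points of $U$. We may therefore take $A=\mathbb C[x^{\pm1}]$.

Now $\sH$ is the group algebra of the bijections $\sigma:\mathbb Z\to\mathbb Z$ with $\sigma(i+k)=\sigma(i)+k$. Here $w\,x_1^{n_1}\cdots x_k^{n_k}$ corresponds to $\sigma(i)=w(i)+kn_i$ for $i\in[k]$. Put
$$\|\sigma\|=\sum_{i\bmod k}(\sigma(i)-i)^2.$$
A \emph{chain} is a set of integers on which $\sigma$ is decreasing. Its elements are distinct modulo $k$, so we can permute the values of $\sigma$ on a chain and extend periodically. By the rearrangement inequality, each nontrivial such permutation strictly lowers $\|\sigma\|$. Call $\sigma$ \emph{good} if it has no chain of size $d+1$.

Suppose $\sigma$ has a chain of size $d+1$, and choose a group element $\omega$ mapping $[d+1]$ onto it. The element $\sigma\omega\varepsilon_{d+1}\omega^{-1}\in\sI^{d+1}$ is a nonzero multiple of $\sigma$ plus terms of smaller norm. By induction, the good elements span $\sH/\sI^{d+1}$.

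It remains to see that a nonzero combination $\xi$ of good elements violates \eqref{color}. Let $\sigma$ have the largest norm among the elements occurring in $\xi$. Let $\kappa(i)\in[d]$ be the maximal size of a chain with largest element $i$. Then $\kappa$ is $k$-periodic, and $\sigma$ is increasing on each fiber of $\kappa$. Put $\kappa'=\kappa\sigma^{-1}$. The elements $\sigma'$ which contribute to the equation $(\kappa,\kappa')$ of \eqref{color} with the same monomial in $t$ as $\sigma$ are those satisfying
$$\kappa'\sigma'=\kappa,\qquad\sum_{i\bmod k,\ \kappa(i)=c}\big(\sigma'(i)-\sigma(i)\big)=0\quad\text{for all }c.$$
These conditions are preserved by permuting values on a chain of one color. Hence a solution $\sigma'$ of minimal norm is increasing on each fiber of $\kappa$. Two increasing bijections $\kappa^{-1}(c)\to\kappa'^{-1}(c)$ either agree, or one exceeds the other everywhere. The second condition then forces $\sigma'=\sigma$. All other solutions thus have norm larger than $\|\sigma\|$, and do not occur in $\xi$. So the monomial of $\sigma$ does not cancel, and $\ker\rho_d=\sI^{d+1}$.

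For the second claim, let $A$ again be general. The anti-involution of $\sH$ which fixes $A^{\otimes k}$ and inverts permutations preserves $\sI^{d+1}$. It turns \eqref{ind} into an injection of right modules
$$\sH/\sI^{d+1}\hookrightarrow\bigoplus_\tau\cO(\Delta_\tau\cap U^k)\otimes_{A^{\otimes k}\rtimes S_\tau}\sH.$$
Tensoring with the projective module $G$ gives the result.
\end{proof}

\subsection{The filtration}
Let $\sJ_d^j=\Lambda_d\cdot\rho_d(\sI^j)$. By the last two lemmas, $\sJ_d^0=B_d$ and $\sJ_d^{d+1}=0$. Write $\gr^j\sH=\sI^j/\sI^{j+1}$, and let $\mathsf a:C^{(d-j)}\times C^{(j)}\to C^{(d)}$ be the addition map.

\begin{lemma}\label{graded}
Let $0\leq j\leq\min(d,k)$.
\begin{itemize}
\item[(i)] The map $\rho_j$ identifies $\gr^j\sH$ with $\sJ^j_j$. In particular, $\gr^j\sH$ is a $\Lambda_j$-module.
\item[(ii)] The maps
$$\Lambda_d\otimes\gr^j\sH\to\sJ^j_d/\sJ_d^{j+1},\qquad\Lambda_d\otimes\gr^j\sH\to\Lambda_{d-j}\otimes\gr^j\sH,$$
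sending $\phi\otimes\xi$ to $\phi\,\rho_d(\xi)$ and to $\mathsf a^*\phi\cdot(1\otimes\xi)$, are surjective and have the same kernel.
\end{itemize}
\end{lemma}

\begin{proof}
For $\psi\in\Lambda_j$, let $\widetilde\psi\in A^{\otimes k}$ be $\psi$ evaluated on the first $j$ variables. On a generic module,
\begin{equation}\label{eigen}
\widetilde\psi\,\varepsilon_jv_\kappa=\psi(t_{\kappa(1)},\dots,t_{\kappa(j)})\,\varepsilon_jv_\kappa,
\end{equation}
and $\varepsilon_jv_\kappa=0$ unless $\kappa(1),\dots,\kappa(j)$ are distinct. For $d=j$ this gives
\begin{equation}\label{norm}
\psi\cdot\rho_j(\varepsilon_j)=\rho_j(\widetilde\psi\,\varepsilon_j).
\end{equation}
So $\sJ_j^j=\rho_j(\sI^j)$, and (i) follows from Lemma \ref{kernel}. The element $\psi$ acts on $\gr^j\sH$ by $\xi\varepsilon_j\xi'\mapsto\xi\widetilde\psi\varepsilon_j\xi'$.

The first map in (ii) is onto by definition. The map $(\mathsf a,\mathrm{pr}_2)$ embeds $U^{(d-j)}\times U^{(j)}$ in $U^{(d)}\times U^{(j)}$ as the closed subvariety of nested divisors. Let $\mathfrak a$ be its ideal. The second map is then onto, with kernel $\mathfrak a\cdot(\Lambda_d\otimes\gr^j\sH)$. If $\sum\phi_i\otimes\psi_i\in\mathfrak a$, then \eqref{eigen} gives $\sum\phi_i\,\rho_d(\widetilde\psi_i\varepsilon_j)=0$. Thus the first map kills the kernel of the second.

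Conversely, suppose $\sum\phi_i\,\rho_d(\xi_i)\in\sJ_d^{j+1}$ with $\xi_i\in\sI^j$. Pull back along the direct sum map $\Rep_{d-j}\times\Rep_j\to\Rep_d$, and restrict to the summand $(\mathbb C^j)^{\otimes k}\subset F^{\otimes k}$. As $\rho_j(\sI^{j+1})=0$, we find
$$\sum\mathsf a^*\phi_i\cdot(1\otimes\rho_j(\xi_i))=0\quad\text{in }\Lambda_{d-j}\otimes B_j.$$
By (i), the second map kills $\sum\phi_i\otimes\xi_i$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
We also write $\pi$ for the projections $C^{(d)}\times C^k\to C^k$. By Lemma \ref{quant}, it suffices to compute $R^p\pi_*\cB_d$ for arbitrary $\sD$. Recall that $H^p(\cO_{C^{(d)}})$ equals $\wedge^pH^1(\cO_C)$ for $p\leq d$, and vanishes for $p>d$. Adding a fixed divisor induces an isomorphism $H^p(\cO_{C^{(d)}})\to H^p(\cO_{C^{(d-j)}})$ for $p\leq d-j$.

Let $\mathcal K^j=\ker(\cG\to\cG_{j-1})$ and $\gr^j\cG=\mathcal K^j/\mathcal K^{j+1}$. Let $\cB_d^j$ be the image of $\cO\boxtimes\mathcal K^j$ under \eqref{ev}. By Lemma \ref{kernel} and \eqref{sections}, these sheaves have local sections $\sI^jG$, $\gr^j\sH\otimes_{\sH}G$ and $\sJ_d^j\otimes_{\sH}G$. In particular $\cB^0_d=\cB_d$, and $\cB_d^j=0$ for $j>\min(d,k)$.

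Consider the sheaf $\cB_j^j$ on $C^{(j)}\times C^k$, for $j\leq k$. It is a quotient of $\cO\boxtimes\gr^j\cG$. By \eqref{norm}, it is supported where the divisor is the sum of $j$ of the $k$ coordinates. This locus is finite over $C^k$, and its part over $U^k$ lies in $U^{(j)}\times U^k$. Lemma \ref{graded}(i) therefore gives
$$R\pi_*\cB_j^j=\gr^j\cG.$$
Next, for $j\leq\min(d,k)$ we have
$$\cB_d^j/\cB_d^{j+1}\cong(\mathsf a\times1)_*\big(\cO_{C^{(d-j)}}\boxtimes\cB_j^j\big).$$
Indeed, both sides receive globally defined maps from $\cO_{C^{(d)}}\boxtimes\gr^j\cG$. By Lemma \ref{graded}(ii), tensored with $G$, these maps are onto and have the same kernel. Since $\mathsf a$ is finite, the K\"unneth formula yields
$$R^p\pi_*(\cB_d^j/\cB_d^{j+1})=H^p(\cO_{C^{(d-j)}})\otimes\gr^j\cG.$$

The map to this sheaf from $H^p(\cO_{C^{(d)}})\otimes\gr^j\cG$ is given by pullback along $\mathsf a$ and cup product. Classes of positive degree on $C^{(j)}$ act by zero, as $\cB^j_j$ has no higher direct images. Hence this map is restriction to $C^{(d-j)}$ on the first factor. It is an isomorphism for $j\leq d-p$, and its target vanishes for $j>d-p$.

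In particular, the composition
$$H^p(\cO_{C^{(d)}})\otimes\mathcal K^j\to R^p\pi_*\cB_d^j\to R^p\pi_*(\cB_d^j/\cB_d^{j+1})$$
is onto for all $p$ and $j$. All connecting maps therefore vanish, and the sheaves $R^p\pi_*\cB^j_d$ filter $R^p\pi_*\cB_d$ with quotients $R^p\pi_*(\cB_d^j/\cB_d^{j+1})$. The filtered map
\begin{equation}\label{cup}
H^p(\cO_{C^{(d)}})\otimes\cG\to R^p\pi_*\cB_d
\end{equation}
is an isomorphism on the graded pieces with $j\leq d-p$, and the remaining pieces of the target are zero. So \eqref{cup} is onto, with kernel $H^p(\cO_{C^{(d)}})\otimes\mathcal K^{d-p+1}$. As $\cG/\mathcal K^{d-p+1}=\cG_{d-p}$, the theorem follows. \qed

\subsection{Proof of Corollary \ref{c2}}
Parts (i) and (v) are immediate from \eqref{ss}. Part (ii) follows from Serre vanishing for the finitely many sheaves $\cG_0,\dots,\cG_k$. For the others, consider the map induced by \eqref{ev},
$$\bigoplus_{p\leq d-k}\wedge^pH^1(\cO_C)\otimes\cG[-p]\to R\pi_*(\cQ^{\boxtimes k}\otimes\sD^\vee).$$
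By \eqref{cup}, its cone has the cohomology sheaves $\wedge^pH^1(\cO_C)\otimes\cG_{d-p}$ in degrees $p>d-k$, and no others. This gives (iii).

For (iv), tensor with $L^{\boxtimes k}$, push forward to $C^{(k)}$, and take anti-invariants. If $\tau$ has fewer than $k$ blocks, some transposition acts trivially on the summand indexed by $\tau$. So $\cG_j\otimes L^{\boxtimes k}$ has no anti-invariants for $j<k$, and the cone does not contribute. The K\"unneth formula and Frobenius reciprocity identify the anti-invariants in $H^\bullet(\cG\otimes L^{\boxtimes k})$ with the factors of (iv) involving $L$. The sum over $p\leq d-k$ gives $\Sym^{d-k}H^\bullet(\cO_C)$. \qed

\begin{example}\label{sharp}
Take $d=1$, $k=0$ and $\sD=M_1^{[1]}\otimes\dots\otimes M_N^{[1]}$ for line bundles $M_b$. The width is $N$, and $\cG=0$. On the projective bundle $\quot_1(E)$, however,
$$H^{N-1}(\sD^\vee)=H^0\big(C,(\det E\otimes M_1\otimes\dots\otimes M_N)^\vee\big),$$
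which need not vanish. So Theorem \ref{t1} fails for width $N$ and $p=N-1$.
\end{example}

\begin{example}\label{nondeg}
On every curve of genus $g\geq14$, the sequence \eqref{ss} can have a nonzero differential. Take $E=\cO_C$, $\sD=\cO$, $d=3$ and $k=4$. Choose a line bundle $L$ with $H^\bullet(L)=0$, and put $V_1=V_3=L$ and $V_2=V_4=K\otimes L^\vee$, where $K$ is the canonical bundle. Here $\cQ^{\boxtimes4}=\cO_Z$ for the incidence scheme $Z\subset C^{(3)}\times C^4$. Also $\cG_2=\cO_Y$, where $Y$ is the union of the two-dimensional diagonals.

On the component $\{(x,x,y,y)\}$ of $Y$, the bundle $\bV$ is $K\boxtimes K$. The divisor $\Delta_{13}+\Delta_{23}+\Delta_{24}$ contains all other components, and cuts $3\Delta$ on this one. Hence sections of $(K\boxtimes K)(-3\Delta)$ extend by zero to $Y$. There is such a section $\varsigma\neq0$, because
$$g^2-h^0(K^2)-h^0(K^3)-h^0(K^4)=g^2-15(g-1)>0.$$
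Let $\alpha\in H^1(\cO_C)$, and suppose $\alpha\otimes\varsigma\in E_2^{0,1}$ lifts to $H^1(Z,\bV)$. Pull the lift back along
$$C^3\to Z,\qquad(x,y,z)\mapsto(x+y+z;\,x,x,y,y).$$
By the description \eqref{cup}, the result is $\varsigma\cdot\alpha_z+\beta$ for some $\beta\in H^1(C^2,K\boxtimes K)$, where subscripts denote pullback from a factor. On the locus $z=x$, our map factors through
$$(x,x',y)\mapsto(x+x'+y;\,x,x',y,y),$$
along which $\bV$ pulls back to a bundle with no cohomology. Thus $\varsigma\cdot\alpha_x+\beta=0$, and similarly $\varsigma\cdot\alpha_y+\beta=0$. The classes $\varsigma\cdot\alpha_x$ and $\varsigma\cdot\alpha_y$ lie in different K\"unneth summands, so both vanish. By Serre duality this cannot hold for all $\alpha$. Hence $d_2\neq0$ on $E_2^{0,1}$.
\end{example}

\section{Symmetric powers}
\noindent{\it Proof of Theorem \ref{t3}.}
Apply Lemma \ref{quant} with $\sD=\cO$, tensor with $V^{\boxtimes k}$, and take $S_k$-invariant cohomology. This shows that $\Sym^kV^{[d]}$ has the same cohomology on $\quot_d(E)$ as on $\mathfrak P_d$. Pushing forward to $\mathfrak T_d$ as in Section \ref{local}, we find
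$$H^\bullet\big(\quot_d(E),\Sym^kV^{[d]}\big)=H^\bullet\Big(\mathfrak T_d,\ \Sym^kV^{[d]}\otimes\Sym^k\big((E^\vee)^{[d]}\big)^\vee\Big).$$
The stack $\mathfrak T_d$ has the involution $F\mapsto\mathcal Ext^1(F,K_C)$. By relative Serre duality, it exchanges $W^{[d]}$ and $((W^\vee)^{[d]})^\vee$ for every vector bundle $W$. It therefore exchanges $E$ and $V$ on the right hand side. \qed

\section{Quotients of any rank}
This section proves Theorem \ref{t4}. We localize directly in genus $g$, since the universality argument of \cite{OS} is not available for $r>0$.

\subsection{Torus action}
By \cite{FG}, $\chi^{\mathrm{vir}}(\sT)$ is the integral of $\mathrm{ch}(\sT)\,\mathrm{Td}(T^{\mathrm{vir}})$ against the virtual class, and is deformation invariant. We degenerate $E$ to the associated graded of a full flag, and so assume $E=\bigoplus_{j=1}^NE_j$ with $E_j$ a line bundle of degree $a_j$. Let $\mathbb C^*$ act on the $E_j$ with distinct weights $-w_j$. Put $\alpha_j=e^{w_j\epsilon}$, where $\epsilon$ is the equivariant parameter, and $R(z)=\prod_j(z-\alpha_j)$. We apply virtual localization \cite{GP}.

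As in \cite{MO}, the fixed loci are the products $\mathrm F=\prod_{i\in I}C^{(d_i)}$ with $|I|=s$, and they carry their ordinary fundamental classes. The universal subsheaf splits into the line bundles $\mathcal S_i=E_i(-\mathcal D_i)$, where $\mathcal D_i$ is the universal divisor. The degrees $e_i=d_i-a_i$ of the $\mathcal S_i^\vee$ sum to $e=d-\deg E$. Write
$$c_1(\cO(\mathcal D_i))=\eta_i+\gamma_i+d_i[\mathrm{pt}],\qquad\gamma_i\gamma_j=-2\theta_{ij}[\mathrm{pt}],\qquad z_i=\alpha_ie^{\eta_i},$$
with $\eta_i,\theta_{ij}\in H^2(\mathrm F)$ and $\gamma_i\in H^1(\mathrm F)\otimes H^1(C)$.

\begin{lemma}\label{gauss}
For a power series $\Phi(\eta)$ and a symmetric matrix $M(\eta)$ of power series,
$$\int_{\mathrm F}\Phi\,\exp\Big(\sum_{i,j}M_{ij}\theta_{ij}\Big)=\Big[\prod_i\eta_i^{d_i}\Big]\ \Phi\cdot\det(\delta_{ij}+\eta_iM_{ij})^g.$$
\end{lemma}

\begin{proof}
A symplectic basis of $H^1(C)$ gives classes $\xi_{in},\xi'_{in}\in H^1(C^{(d_i)})$, $1\leq n\leq g$, with $2\theta_{ij}=\sum_n(\xi_{in}\xi'_{jn}+\xi_{jn}\xi'_{in})$. By \cite{Mac}, a monomial integrates to zero unless its odd classes form distinct pairs $\xi_{in}\xi'_{in}$, and each such pair may be replaced by $\eta_i$. For fixed $n$, the coefficient of $\prod_{i\in K}\xi_{in}\xi'_{in}$ in $\exp(\sum M_{ij}\xi_{in}\xi'_{jn})$ is the principal minor of $M$ indexed by $K$. Summing over $K\subset I$ gives one determinant for each $n$.
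\end{proof}

\subsection{Fixed point contributions}
Let $\mathcal L$ be the product of $\bigotimes_i(\mathcal S_i^\vee)^{n_i}$ and an equivariant line bundle from $C$. Let $\chi$ be its Euler characteristic along $C$, and let $\zeta$ be the equivariant Chern character of $\mathcal L|_{\mathrm F\times\mathrm{pt}}$. By Grothendieck--Riemann--Roch, the pushforward of $\mathcal L$ to $\mathrm F$ has Chern character $\zeta\cdot(\chi-\sum n_in_j\theta_{ij})$. A multiplicative class given on line bundles by $\psi(\mathrm{ch})$ therefore takes the value
\begin{equation}\label{mult}
\psi(\zeta)^\chi\exp\Big(-\frac{\zeta\psi'(\zeta)}{\psi(\zeta)}\sum_{i,j}n_in_j\theta_{ij}\Big)
\end{equation}
on this pushforward.

To compute $\mathrm{ch}(\sT)$, write $\cQ=\sum E_j-\sum\mathcal S_i$ in $K$-theory, express $V_a,W_b$ through line bundles, and use $\psi=1+y_a\zeta$ and $\psi=1+x_b/\zeta$. The class $T^{\mathrm{vir}}$ is the pushforward of $\sum\mathcal S_i^\vee\otimes E_j-\sum\mathcal S_i^\vee\otimes\mathcal S_j$. For the moving terms $i\neq j$ we use $\psi=(1-\zeta^{-1})^{-1}$. For $\mathcal S_i^\vee\otimes E_i$ we use $\psi=\log\zeta/(1-\zeta^{-1})$, where $\log\zeta=\eta_i$. The terms $\mathcal S_i^\vee\otimes\mathcal S_i$ contribute $1$. Multiplying the factors \eqref{mult}, the integrand over $\mathrm F$ becomes
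\begin{equation}\label{integrand}
\Psi\cdot\prod_{i\in I}Y_i^{-e_i}\eta_i^{d_i+1-g}\cdot\exp\Big(\sum_{i,j\in I}\big(J_{ij}-\delta_{ij}/\eta_i\big)\theta_{ij}\Big).
\end{equation}
Here $Y_i^{-1}$ collects the factors raised to the power $e_i$, so that
$$Y_i=\frac{\prod_{j=1}^N(1-\alpha_j/z_i)}{f(z_i)}\prod_{j\in I\setminus i}\Big(-\frac{z_i}{z_j}\Big)=\frac{(-1)^{s-1}R(z_i)}{z_i^rf(z_i)\prod_{j\in I}z_j},\qquad J_{ij}=\frac{\partial\log Y_i}{\partial\eta_j},$$
and the remaining factors are
$$\Psi=\prod_{j=1}^N\Big(h(\alpha_j)f(\alpha_j)^{a_j+1-g}\prod_{i\in I}\Big(1-\frac{\alpha_j}{z_i}\Big)^{g-1-a_j}\Big)\prod_{i\in I}\frac{f(z_i)^{g-1}}{h(z_i)}\prod_{\substack{i,j\in I\\ i\neq j}}\Big(1-\frac{z_j}{z_i}\Big)^{1-g}.$$

\subsection{Proof of Theorem \ref{t4}}
All expressions above are meromorphic, so we may regard $x_b,y_a$ and $\epsilon\neq0$ as small complex numbers. By Lemma \ref{gauss}, the integral of \eqref{integrand} equals
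$$\mathop{\mathrm{Res}}_{\eta=0}\ \Psi\,(\det J)^g\prod_{i\in I}Y_i^{-e_i}\,d\eta_i.$$
Each $Y_i$ is $\eta_i$ times a unit, and $\prod d\log Y_i=\det J\prod d\eta_i$. Using the $Y_i$ as coordinates, the residue is the coefficient of $\prod Y_i^{e_i}$ in $\Psi(\det J)^{g-1}$. This function is $\prod Y_i^{-a_i}$ times a power series, so only exponents with all $d_i\geq0$ occur in it. The total contribution of the fixed loci with a given $I$ is thus
\begin{equation}\label{diag}
\left[q^e\right]\ \Psi(\det J)^{g-1}\big|_{Y_i=q\text{ for all }i\in I}.
\end{equation}

On the curve $Y_i=q$, the function $u=(-1)^{s-1}q\prod_{i\in I}z_i$ is a local coordinate, and $q=q_I$. Moreover $z_i$ is the root near $\alpha_i$ of
$$P_\epsilon(z)=R(z)-uz^rf(z).$$
We have $J_{ij}=c_i\delta_{ij}-1$, where $c_i=z_iP_\epsilon'(z_i)/R(z_i)=d\log u/d\log z_i$. Hence
$$\det J=\Big(1-\sum_{i\in I}\frac1{c_i}\Big)\prod_{i\in I}c_i=\frac{d\log q_I}{d\log u}\prod_{i\in I}c_i.$$
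Changing variables from $q$ to $u$, we rewrite \eqref{diag} as $[u^0]\,\Sigma_I$, where
$$\Sigma_I=q_I^{-e}\Big(\frac{d\log q_I}{d\log u}\Big)^g\,\Psi\prod_{i\in I}c_i^{g-1}.$$
The factors $R(z_i)^{g-1}$ in $\Psi$ cancel the denominators of the $c_i$. Substituting $\alpha_j=1$ in $\Sigma_I$ gives exactly the summand in the theorem.

We must justify this substitution. By Weierstrass preparation near $z=1$, $u=\epsilon=0$, we can write
\begin{equation}\label{wei}
P_\epsilon(z)=\mathsf U(z)\prod_{i=1}^N(z-z_i).
\end{equation}
Here $\mathsf U$ is a holomorphic unit, and the symmetric functions of the $z_i$ are holomorphic in $(u,\epsilon)$. Put $\Pi_I=\prod_{i\in I,\,j\notin I}(z_i-z_j)$. There are three sources of poles in $\Sigma_I$.
\begin{itemize}
\item[(i)] The ratio $\prod_{i\in I}P_\epsilon'(z_i)/\prod_{i\neq j\in I}(z_i-z_j)$ occurs with exponent $g-1$. It equals $\Pi_I$ times a unit.
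\item[(ii)] The factor $1-\sum_{i\in I}uz_i^{r-1}f(z_i)/P'_\epsilon(z_i)$ occurs with exponent $g$. It has at most simple poles along $z_i=z_j$, and those with $i,j\in I$ cancel by symmetry. So its product with $\Pi_I$ is holomorphic.
\item[(iii)] The inverse of $\prod_{i\in I}(z_i-\alpha_j)$ is a unit times $u^{-1}\prod_{i\notin I}(z_i-\alpha_j)$, as one sees by setting $z=\alpha_j$ in \eqref{wei}.
\end{itemize}
Consequently $\Sigma_I=u^{-m}\,\Theta(z_I;z_{[N]\setminus I};u,\epsilon)/\Pi_I$, for an integer $m$ and a holomorphic function $\Theta$ which are independent of $I$, with $\Theta$ symmetric in each group of $z$-variables. Regarding the $z_i$ as independent variables, $u^m\sum_I\Sigma_I$ is symmetric with at most simple poles along the diagonals. It is therefore a holomorphic function of $u$, $\epsilon$ and the elementary symmetric functions. Evaluated at the roots, it is holomorphic in $(u,\epsilon)$, and also in $x,y$. We may thus set $\epsilon=0$ before extracting the coefficient of $u^0$. This proves the first formula.

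For $r=0$ and $I=[N]$, equation \eqref{wei} at $\epsilon=0$ gives
\begin{equation}\label{unit}
\mathsf A_I=\prod_{i=1}^N\frac{f(z_i)\,\mathsf U(z_i)}{f(1)},\qquad\mathsf B_I=\mathsf U(1).
\end{equation}
So $\mathsf A_I$, $\mathsf B_I$, $\mathsf C_I$ and $q_I/u$ are invertible power series in $u$. Changing variables from $u$ back to $q$ gives the second formula. \qed

\begin{example}
The first case excluded from \eqref{os} has $N$ dual factors. Let $M_1,\dots,M_N$ be line bundles and $\sT=\bigotimes_b(\wedge_{x_b}M_b^{[d]})^\vee$. Put $v=(-1)^{N-1}u$ and $\xi=(-1)^{N-1}x_1\cdots x_N$. Then $P$ is a polynomial of degree $N$, so $\mathsf U=1-\xi v$. Evaluating $P$ at $0$ and at $-1/x_b$, we find
$$\prod_iz_i=\frac{1+v}{1-\xi v},\qquad\prod_i(1+x_bz_i)=\frac{(1+x_b)^N}{1-\xi v}.$$
Hence $q=v(1-\xi v)/(1+v)$, and \eqref{unit} gives $\mathsf A_I=1$. We obtain
$$\sum_dq^d\chi(\quot_d(E),\sT)=(1-\xi v)^{\deg E+\sum\deg M_b}\Big(\frac1{1+v}-\frac{\xi v}{1-\xi v}\Big)^{g-1}.$$
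Unlike \eqref{os}, this series is in general an irrational algebraic function.
\end{example}

\section{Further questions}
\subsection{Differentials}
Theorem \ref{t1} determines the cohomology sheaves of $R\pi_*(\cQ^{\boxtimes k}\otimes\sD^\vee)$, but Example \ref{nondeg} shows that this complex need not split. Outside the cases of Corollary \ref{c2}, we have not computed the differentials in \eqref{ss}.
\begin{question}
Can the differentials be described explicitly? What is the optimal positivity needed in Corollary \ref{c2}(ii) for bundles of arbitrary rank?
\end{question}

\subsection{Large width}
When $\wdt(\sD)\geq N$, our results give only the direct images in degrees at most $N-2$ and the Euler characteristics. The remaining terms come from the strata $X_m$ of Lemma \ref{quant}.
\begin{question}
Is there a closed description of their contribution which refines Theorem \ref{t4}?
\end{question}

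\end{document}
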